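\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor={blue},citecolor={red}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\mathrm{ord}}

\title{Higher moments of valuations by counting sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we give an elementary proof of K.~Zhang's $\delta^{(p)}$-criterion for K-stability of Fano varieties. The criterion rests on a comparison between the moments of the vanishing order along a divisor, previously obtained from restricted volumes and the Brunn--Minkowski inequality. We derive it from multiplication by a single section and the monotonicity of $L^p$ norms. The same argument gives the equality case, and it applies to every valuation of linear growth.
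\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
Two standard tests for the K-stability of a Fano variety use the $\alpha$-invariant of Tian \cite{Tian87,OS12} and the $\delta$-invariant of Fujita--Odaka \cite{FO18}. K.~Zhang \cite{Zhang} joined them by a family of invariants $\delta^{(p)}$, $1\leq p\leq\infty$, and his main theorem is that each of them gives such a test. The aim of this article is to prove that theorem by a dimension count.

As in \cite{Zhang}, the passage from valuative inequalities to K-stability and to metrics is provided by the following result.

\begin{theorem}[\cite{FO18,BJ20,BBJ21,LTW22}]
\label{thm:delta}
A $\QQ$-Fano variety $X$ is uniformly K-stable exactly when $\delta(-K_X)>1$, and in that case it carries a K\"ahler--Einstein metric.
\end{theorem}

The equivalence is \cite[Theorem B]{BJ20}, and the existence statement is the main theorem of \cite{LTW22}. The task is thus to bound $\delta$ from below in terms of $\delta^{(p)}$, with the sharp constant.

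\subsection{Valuative invariants}
Let $X$ be a complex projective klt variety of dimension $n\geq1$ and $L$ an ample $\QQ$-line bundle. For a prime divisor $F$ over $X$, write $A_X(F)$ for its log discrepancy and
$$
\tau(L,F):=\sup\{x\geq0\mid\vol(L-xF)>0\}\in(0,\infty)
$$
for its pseudo-effective threshold. Following \cite{Zhang}, for $1\leq p<\infty$ put
\begin{equation}
\label{eq:def}
S^{(p)}(L,F):=\frac{1}{\vol(L)}\int_0^\infty px^{p-1}\vol(L-xF)\,dx,
\qquad
\delta^{(p)}(L):=\inf_F\frac{A_X(F)}{S^{(p)}(L,F)^{1/p}}.
\end{equation}
Put also $S:=S^{(1)}$ and $\delta^{(\infty)}(L):=\inf_F A_X(F)/\tau(L,F)$. Then $\delta^{(1)}=\delta$ and $\delta^{(\infty)}=\alpha$ by \cite[Theorem C]{BJ20}. When $p=\infty$, the factor $(\frac{n+p}{n})^{1/p}$ is read as $1$.

\subsection{Counting sections, and the main results}
Our goal is the following criterion.

\begin{theorem}[{\cite[Theorem 1.8]{Zhang}}]
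\label{thm:main}
Suppose that an $n$-dimensional $\QQ$-Fano variety $X$ satisfies
$$
\delta^{(p)}(-K_X)>\frac{n}{n+1}\bigg(\frac{n+p}{n}\bigg)^{1/p}
$$
for some $p\in[1,\infty]$. Then $X$ is uniformly K-stable, and it carries a K\"ahler--Einstein metric.
\end{theorem}

Consider the distribution function of the vanishing order,
$$
N(x):=1-\frac{\vol(L-xF)}{\vol(L)}.
$$
The proof in \cite[Section 5]{Zhang} starts from the fact that, for $n\geq2$, one has $N'=f^{n-1}$ with $f$ concave on $[0,\tau(L,F)]$. This fact comes from the proof of Fujita's barycenter inequality \cite[Proposition 2.1]{Fuj19b}. It requires control of an augmented base locus, the differentiability of the volume, and the Brunn--Minkowski inequality for restricted volumes \cite{BFJ09,ELMNP09,LM09}. Zhang then integrates by parts against the Stieltjes measure of $-(f(x)/x)^{n-1}$, and proves that the normalized moments are log convex by differentiating twice in the exponent.

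Our proof uses none of this, and has two steps. First, multiplication by a section that does not vanish at the generic point of the center of $F$ gives
\begin{equation}
\label{eq:intro}
N(tx)\geq t^nN(x)\quad\text{for }0<t\leq1.
\end{equation}
Second, \eqref{eq:intro} and a change of variables give a non-decreasing function $h$ such that
$$
\bigg(\frac{n+p}{n}S^{(p)}(L,F)\bigg)^{1/p}=\bigg(\int_0^1h\big(u^{1/(n+p)}\big)^p\,du\bigg)^{1/p}.
$$
The right hand side is non-decreasing in $p$, because both the function $h(u^{1/(n+p)})$ and the $L^p$ norm are. This is the monotonicity of \cite[Proposition 5.2]{Zhang}, from which Theorem \ref{thm:main} follows. The only facts about $L$ needed for it are that some multiple is globally generated and that $h^0(X,mL)\sim\vol(L)m^n/n!$.

Two companion results come with little extra work.

\begin{theorem}[{\cite[Theorem 1.3]{Zhang}}]
\label{thm:bary}
For $1\leq p<\infty$, every prime divisor $F$ over $X$ satisfies
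$$
\frac{\Gamma(p+1)\Gamma(n+1)}{\Gamma(p+n+1)}\leq\frac{S^{(p)}(L,F)}{\tau(L,F)^p}\leq\frac{n}{n+p}.
$$
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.9]{Zhang}}]
\label{thm:equality}
Let $p\in(1,\infty]$, and let $X$ be a smooth Fano $n$-fold with $\delta^{(p)}(-K_X)=\frac{n}{n+1}(\frac{n+p}{n})^{1/p}$. Unless $X\cong\PP^1$, it is K-stable. In both cases it carries a K\"ahler--Einstein metric.
\end{theorem}

For Theorem \ref{thm:equality} we follow \cite{Fuj19c,Zhang} in using Fujita's characterization of $\PP^n$. The gain is in the other two steps of Zhang's proof. The equality case of the monotonicity becomes the equality case between two $L^p$ norms, and $\PP^n$ is excluded without estimating gamma functions.

Several earlier ideas are close to ours. Abban--Zhuang \cite[Theorem 4.1 and Lemma 4.2]{AZ22} prove the case $p=\infty$ of Theorem \ref{thm:main} using basis type divisors compatible with a general member of $|rL|$. The idea of using a section that is nonzero at the center of the valuation is already there. Jin--Rubinstein--Tian \cite[Section 2]{JRT25} obtain sub-barycenter inequalities by a rescaling argument and indicate generalizations of Zhang's theorem; their starting point is again the concavity of $f$. A comparison of distribution functions on convex bodies, also based on concavity, appears in \cite[Lemma 6.3]{NV26}. Our second step is an instance of the classical monotonicity of ratios of means of Marshall--Olkin--Proschan \cite{MOP67}, which we prove directly in the form needed. For divisors, \eqref{eq:intro} can also be deduced from the concavity of $f$. Our contribution is to prove it by linear algebra and to observe that it suffices for all $p$.

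\textbf{Organization.}
Section \ref{sec:dist} contains the dimension count. In Section \ref{sec:bary} we establish the monotonicity and deduce Theorems \ref{thm:main}, \ref{thm:bary} and \ref{thm:equality}. These proofs use no result of \cite{Zhang}.

\section{Distribution of the vanishing order}
\label{sec:dist}

In this section we prove \eqref{eq:intro}. Fix a positive integer $r$ such that $rL$ is a globally generated line bundle. All degrees below are multiples of $r$. Put
$$
R_m:=H^0(X,mL),\qquad d_m:=\dim R_m\sim\vol(L)\frac{m^n}{n!}.
$$
Let $v$ be a real valuation of $\CC(X)$ that is trivial on $\CC$; only $v=\ord_F$ is needed for the theorems above. Put
$$
\cF^\lambda R_m:=\{\sigma\in R_m\mid v(\sigma)\geq\lambda\},
\qquad
N(x):=\liminf_{m\to\infty}\frac{\dim(R_m/\cF^{mx}R_m)}{d_m}\quad(x\geq0).
$$
The function $N$ is non-decreasing with values in $[0,1]$. We assume that $v$ has \emph{linear growth}, that is, $\cF^{Cm}R_m=0$ for some $C>0$ and all $m>0$. Then
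$$
\tau(L,v):=\sup\{x\geq0\mid N(x)<1\},
\qquad
S^{(p)}(L,v):=\int_0^\infty px^{p-1}\big(1-N(x)\big)\,dx
$$
are finite. For $v=\ord_F$ one has $1-N(x)=\vol(L-xF)/\vol(L)$ by the definition of the volume, so these are the invariants of the introduction.

\begin{lemma}
\label{lem:count}
For $x\geq0$ and $0<t\leq1$ one has $N(tx)\geq t^nN(x)$.
\end{lemma}

\begin{proof}
Choose $s\in R_r$ that generates $rL$ at the center of $v$, so that $v(s)=0$. Given $m$, let $k$ be the largest multiple of $r$ with $k\leq tm$. Multiplication by $s^{(m-k)/r}$ maps $R_k$ to $R_m$ and leaves the value of $v$ unchanged. It therefore induces an injection
$$
R_k/\cF^{kx}R_k\hookrightarrow R_m/\cF^{kx}R_m.
$$
Since $kx\leq mtx$, it follows that
$$
\frac{\dim(R_m/\cF^{mtx}R_m)}{d_m}\geq\frac{d_k}{d_m}\cdot\frac{\dim(R_k/\cF^{kx}R_k)}{d_k}.
$$
Now let $m\to\infty$, so that $k\to\infty$ and $d_k/d_m\to t^n$.
\end{proof}

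\section{Barycenter inequalities and K-stability}
\label{sec:bary}

We keep the notation of Section \ref{sec:dist} and write $\tau:=\tau(L,v)$. With the normalization of \cite[Proposition 5.2]{Zhang}, put
$$
H_v(p):=\bigg(\frac{n+p}{n}S^{(p)}(L,v)\bigg)^{1/p}\quad(1\leq p<\infty),
\qquad H_v(\infty):=\tau.
$$
We write $H_F$ when $v=\ord_F$.

\begin{proposition}
\label{prop:mono}
If $1\leq q<p\leq\infty$, then $H_v(q)\leq H_v(p)$. If equality holds, then $H_v$ is identically equal to $\tau$.
\end{proposition}

\begin{proof}
For $0<t\leq1$ put
$$
h(t):=\inf\{y>0\mid N(ty)\geq t^n\}.
$$
By Lemma \ref{lem:count}, the set on the right shrinks as $t$ grows. So $h$ is non-decreasing, and $0\leq h\leq h(1)=\tau$. Since $N$ is non-decreasing, $\{x>0\mid N(x)<t^n\}$ is an interval with endpoints $0$ and $th(t)$. For finite $p$, Fubini's theorem then gives
$$
S^{(p)}(L,v)=\int_0^\infty px^{p-1}\int_0^1\mathbf{1}_{\{N(x)<t^n\}}\,nt^{n-1}\,dt\,dx
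=n\int_0^1h(t)^p\,t^{n+p-1}\,dt.
$$
Substituting $u=t^{n+p}$, we obtain
\begin{equation}
\label{eq:norm}
H_v(p)=\|g_p\|_{L^p(0,1)},\quad\text{where }g_p(u):=h\big(u^{1/(n+p)}\big).
\end{equation}
This also holds for $p=\infty$, with $g_\infty:=h(1)$. As $h$ is non-decreasing, $g_q\leq g_p$. As $(0,1)$ has measure one, H\"older's inequality yields
$$
H_v(q)=\|g_q\|_{L^q}\leq\|g_q\|_{L^p}\leq\|g_p\|_{L^p}=H_v(p).
$$

If equality holds, then $\|g_q\|_{L^q}=\|g_q\|_{L^p}$, so $g_q$ is constant almost everywhere. Being monotone, $h$ equals a constant $c\leq\tau$ on $(0,1)$. For $y>c$ we get $N(y)\geq N(ty)\geq t^n$ for every $t<1$, so $N(y)=1$. Thus $c=\tau$, and $H_v\equiv\tau$ by \eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $L=-K_X$. By \eqref{eq:def} and Proposition \ref{prop:mono},
$$
\frac{n}{n+1}\,\delta(L)=\inf_F\frac{A_X(F)}{H_F(1)}\geq\inf_F\frac{A_X(F)}{H_F(p)}
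=\bigg(\frac{n+p}{n}\bigg)^{-1/p}\delta^{(p)}(L)>\frac{n}{n+1}.
$$
Hence $\delta(-K_X)>1$, and Theorem \ref{thm:delta} applies.
\end{proof}

We turn to the two companion results.

\begin{proof}[Proof of Theorem \ref{thm:bary}]
The upper bound is the inequality $H_F(p)\leq H_F(\infty)$. For the lower bound we use the standard device of multiplying by a section of high vanishing order. Let $0<x<y<\tau$, and choose $j>0$ and $0\neq\sigma\in\cF^{jy}R_j$. For large $m$ and $i:=\lceil mx/(jy)\rceil$, multiplication by $\sigma^i$ embeds $R_{m-ij}$ in $\cF^{mx}R_m$. Letting $m\to\infty$ and then $y\to\tau$ gives $1-N(x)\geq(1-x/\tau)^n$. Therefore
\[
S^{(p)}(L,F)\geq\int_0^\tau px^{p-1}\Big(1-\frac{x}{\tau}\Big)^ndx=\frac{\Gamma(p+1)\Gamma(n+1)}{\Gamma(p+n+1)}\,\tau^p.\qedhere
\]
\end{proof}

For the borderline case, let $X$ be a Fano manifold and $L=-K_X$. A prime divisor $F$ over $X$ is \emph{dreamy} if the algebra $\bigoplus_{m,j\geq0}\cF^jR_m$ defined by $\ord_F$ is finitely generated. We quote two facts, both of which are also used in \cite{Zhang}.
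\begin{enumerate}
\item[(a)] If $X$ is not K-stable, then $A_X(F)\leq S(L,F)$ for some dreamy $F$. This is the valuative criterion of Fujita and Li \cite{Fuj19a,Li17}; see \cite[Theorem 2.3]{Fuj19c}.
\item[(b)] If some dreamy $F$ satisfies $\frac{n}{n+1}\tau(L,F)\leq A_X(F)\leq S(L,F)$, then $X\cong\PP^n$ \cite[Theorem 4.1]{Fuj19c}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:equality}]
By the hypothesis and Proposition \ref{prop:mono}, every prime divisor $F$ over $X$ satisfies
$$
A_X(F)\geq\frac{n}{n+1}H_F(p)\geq\frac{n}{n+1}H_F(1)=S(L,F).
$$
The equality case of the proposition then shows that
\begin{equation}
\label{eq:rigid}
A_X(F)\leq S(L,F)\quad\Longrightarrow\quad A_X(F)=\frac{n}{n+1}\tau(L,F).
\end{equation}
Suppose that $X$ is not K-stable. Then (a), \eqref{eq:rigid} and (b) give $X\cong\PP^n$. A hyperplane $F\subset\PP^n$ has $\vol(L-xF)=(n+1-x)^n$ for $0\leq x\leq n+1$, so $A_X(F)=S(L,F)=1$ and $\tau(L,F)=n+1$. Applying \eqref{eq:rigid} to it gives $n=1$.

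Finally, K-stable Fano manifolds are K\"ahler--Einstein by \cite{CDS15,Tian15}, and $\PP^1$ has the Fubini--Study metric.
\end{proof}

\begin{remark}
Let $(X,L)$ be a polarized manifold and $\varphi^v_t$ the maximal geodesic ray of a valuation $v$ of linear growth. According to \cite[Theorem 6.7]{Zhang}, its speed in the Darvas metric $d_p$ is $S^{(p)}(L,v)^{1/p}$. Proposition \ref{prop:mono} thus shows that $(\frac{n+p}{n})^{1/p}d_p(0,\varphi^v_t)$ is non-decreasing in $p$. Whether this holds for non-divisorial valuations is asked at the end of \cite[Section 6]{Zhang}.
\end{remark}

\end{document}
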